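\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bU}{\bar U}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nm}[1]{[\![#1]\!]}
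\renewcommand{\Re}{\operatorname{Re}}

\title{Stability of sonic viscous shock waves in systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that spectral stability implies nonlinear orbital stability for viscous shock waves that travel at a characteristic speed of one or both of their end states. The profiles of these sonic shocks converge only algebraically, and the stability theory of noncharacteristic shocks does not apply to them. Such a theorem was previously available for scalar equations and for pairs of equations with artificial viscosity. Ours allows any number of equations, any amplitude and characteristic family, and the partial viscosity of gas dynamics, magnetohydrodynamics and viscoelasticity. Small perturbations in $L^1\cap H^2$, of arbitrary mass, decay at the rate $t^{-1/4}$ after a bounded shift. The main difficulty is the coupling between the sonic mode, which diffuses in place, and the modes that the shock radiates. We isolate this coupling by a far-field/core decomposition of the resolvent, adapted from the theory of pattern-forming fronts, and close the nonlinear argument with time-averaged estimates. We verify all hypotheses for an explicit finite-amplitude family of sonic shocks in viscoelasticity.
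\end{abstract}

\section{Introduction}

When a characteristic field of a system of conservation laws fails to be genuinely nonlinear, a branch of admissible shocks typically ends at a wave whose speed equals a characteristic speed on one side. These \emph{sonic}, or \emph{degenerate}, shocks are among the elementary waves from which Riemann solutions are built~\cite{Liu75}. They occur in real gases with nonconvex isentropes~\cite{MP}, in elastic materials with inflected stress-strain curves~\cite{KM}, and in planar magnetohydrodynamics~\cite{BW}. A basic question is whether their viscous profiles are stable.

For noncharacteristic shocks the corresponding question is well understood. After the work of Goodman~\cite{Go}, Liu~\cite{Liu85}, and Szepessy and Xin~\cite{SX} on weak shocks, Zumbrun and Howard~\cite{ZH} and Mascia and Zumbrun~\cite{MZ} showed that spectral stability implies nonlinear stability at any amplitude, the latter for physical viscosities. This theory assumes that no characteristic speed of an end state equals the shock speed. The assumption gives exponential convergence of the profile, and through it an analytic continuation of the resolvent kernel across the origin. Both properties fail for sonic shocks.

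Much less is known in the sonic case. Scalar equations have been treated by weighted energy estimates~\cite{MN}, by $L^1$-contraction~\cite{FS}, and by pointwise Green's function bounds~\cite{H1,H2}; see~\cite{HWZ} for a sonic shock with an attached rarefaction. For the $2\times2$ equations of viscoelasticity there are results for zero-mass perturbations under restrictions on the wave~\cite{Ni,MeiN}. Howard and Zumbrun~\cite{HZ} constructed an Evans function for sonic shocks. The work closest to ours is that of Howard~\cite{H3}, who proved that Evans function stability implies nonlinear stability for systems of two conservation laws with artificial viscosity. To our knowledge no such theorem has been published for larger systems or for physical viscosity. We prove one here.

\paragraph{Sonic profiles.} We consider
\begin{equation}\label{e:cl}
U_t+F(U)_x=(B(U)U_x)_x,\qquad U\in\R^n,\quad x\in\R,
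\end{equation}
with smooth $F$ and $B$. Absorbing the shock speed into $F$, we take the profile to be a stationary solution,
\begin{equation}\label{e:profile}
B(\bU)\bU'=F(\bU)-F(U_\pm),\qquad \bU(\pm\infty)=U_\pm,\qquad U_+\neq U_-.
\end{equation}
The end state $U_\pm$ is sonic if $A_\pm=\de F(U_\pm)$ has the eigenvalue zero. Generically the profile then approaches $U_\pm$ along a center manifold, at the rate $1/|x|$.

\paragraph{Nonlinear stability of sonic shocks --- main result.} In informal terms, we show the following.

\begin{theorem}\label{t:informal}
Let $\bU$ be a shock profile of a symmetrizable hyperbolic-parabolic system~\eqref{e:cl}. Assume that:
\begin{itemize}
\item each sonic end state has a simple, genuinely nonlinear sonic field and is approached algebraically;
\item the inviscid shock satisfies the Liu--Majda condition;
\item the linearization about $\bU$ has no eigenfunction with $\Re\lambda\geq0$ other than $\bU'$.
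\end{itemize}
Then solutions that start close to $\bU$ in $L^1\cap H^2$ exist globally and approach the family of translates of $\bU$ in $H^2$ at the rate $t^{-1/4}$. The displacement of the shock stays small for all time.
\end{theorem}

The precise statement is Theorem~\ref{t:main}. Both end states may be sonic, and the remaining fields on a sonic side may be incoming or outgoing, with any multiplicities. As in the noncharacteristic theory, spectral stability is a hypothesis to be checked for a given wave. We check it for the following example, where the result becomes unconditional.

\begin{theorem}\label{t:example}
Let $0<\theta\leq1/\sqrt6$. The viscoelastic system
\begin{equation}\label{e:ve}
\tau_t-u_x=0,\qquad u_t-(\tau+\tau^3)_x=u_{xx}
\end{equation}
has a sonic shock profile with speed $s=\sqrt{1+3\theta^2}$ connecting $\tau_-=-2\theta$ to $\tau_+=\theta$. It satisfies all hypotheses of Theorem~\ref{t:main}, and is therefore nonlinearly stable against small perturbations in $L^1\cap H^2$, with no condition on their mass.
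\end{theorem}

\section{Overview, setup, and main result}

The discussion in Sections~\ref{s:ovlin} and~\ref{s:ovnl} is heuristic and is not used in the proofs.

\subsection{The linear problem}\label{s:ovlin}

\paragraph{Branched and outgoing modes.} Suppose that $U_+$ is sonic. For large $x$, the sonic component of a linear perturbation solves, to leading order,
\begin{equation}\label{e:heur}
\phi_t=\beta\left(\phi_x+\frac{2}{x}\phi\right)_x,\qquad\beta>0.
\end{equation}
Its resolvent depends on $\sigma=\sqrt{\lambda/\beta}$ and has a branch point at the origin. The drift $2/x$ is scale invariant and cannot be treated as a perturbation. The other fields are transported with nonzero speed, and $n-1$ of them leave the shock. Mass absorbed from the sonic field is re-emitted in these outgoing fields. A forcing $g_x$ in~\eqref{e:heur} does so with amplitude
\begin{equation}\label{e:inter}
\int_0^\infty\sigma^2x\,\re^{-\sigma x}g(x)\,\de x=\mathrm O\big(|\lambda|^{1/4}\|g\|_{L^2}\big),
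\end{equation}
so the outgoing waves inherit the branch point.

\paragraph{Far-field/core decomposition.} The same configuration arises at pulled pattern-forming fronts, where a branched mode in the leading edge feeds an outgoing mode in the wake. Avery, Carter, de Rijk, and Scheel~\cite{ACRS}, building on~\cite{AS}, treat it without constructing a Green's function. They solve explicit problems in the far fields, reduce to a core problem with localized data, and separate branched, outgoing and interaction terms. The interaction term is harmless because it carries a positive power of $\sigma$. We take this strategy from~\cite{ACRS}. Here~\eqref{e:inter} is the interaction term, and the resolvent of~\eqref{e:heur} replaces their half-line heat resolvent.

The core problem needs a different treatment. In~\cite{ACRS} it is solved by Fredholm theory in exponentially weighted spaces, which the algebraic tail of $\bU$ rules out. We solve it in spaces with the Hardy weight $\jx^{-1}$, by a compactness argument of the kind used for limiting absorption principles~\cite{Ag}. Compactness holds because the sonic characteristic speed \emph{increases} along the tail, which gives the critical term in the energy identity a favorable sign.

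\subsection{The nonlinear problem}\label{s:ovnl}

Quadratic fluxes are marginal in one space dimension, so no loss in the $L^2$ decay rate can be tolerated. Norm bounds on the resolvent lose a power of $t$ when they are integrated absolutely along a contour; see~\cite[Section~5]{ACRS}. We instead apply Plancherel's theorem on the lines $\Re\lambda=1/T$, in the spirit of~\cite{KK,GMWZ}. This gives sharp bounds on averages over dyadic time intervals, and these suffice for the nonlinear terms. As in~\cite{MZ,ACRS}, lost derivatives are recovered by a nonlinear damping estimate for a second perturbation variable.

\subsection{Function spaces and notation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R)$, and $\jx=(1+x^2)^{1/2}$. With $\Lambda=(1+\partial_x)^{-1}$ we set $\|f\|_{H^{-1}}=\|\Lambda f\|$, so that
\begin{equation}\label{e:split}
\|f\|^2=\|f\|_{H^{-1}}^2+\|f_x\|_{H^{-1}}^2 .
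\end{equation}
We fix a smooth nondecreasing $\chi_+$ with $\chi_+=0$ for $x\leq-1$ and $\chi_+=1$ for $x\geq1$, and put $\chi_-=1-\chi_+$. The spectral parameter is $\lambda=\gamma+\ri\nu$ with $\gamma>0$, and
\[
\rho=\rho(\lambda)=\min\big\{1,(\gamma+|\lambda|^2)^{1/2}\big\}.
\]
Vectors are split as $w=(w^\I,w^\II)\in\C^{n-k}\times\C^k$, where $k\geq1$ is the rank of $B$. We use the norms
\begin{gather*}
|w|_\cD^2=\|w_x\|_{H^{-1}}^2+\|w_x^\II\|^2+\|\jx^{-1}w\|^2,\qquad |w|_\lambda=\rho\|w\|+|w|_\cD,\\
|f|_\lambda^*=\sup\{|\langle f,\psi\rangle|:\psi\in H^1,\ |\psi|_\lambda\leq1\},\qquad \|g\|_\cG=\|g_x\|+\|\jx^{-1}g\|.
\end{gather*}
The notation $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $\lambda$, of time and of the data. Directly from the definitions,
\begin{equation}\label{e:dual}
\begin{gathered}
|f|_\lambda^*\leq\min\{\rho^{-1}\|f\|,\|\jx f\|\},\qquad |g_x|_\lambda^*\lesssim\|g\|_{H^1},\qquad |(0,g^\II_x)|_\lambda^*\leq\|g^\II\|,\\
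\|f\|_{H^{-1}}+\|f^\I\|\lesssim|f|_\lambda^* .
\end{gathered}
\end{equation}

\subsection{Structural and spectral assumptions}

\begin{hyp}[Hyperbolic-parabolic structure]\label{h:structure}
The following hold in a neighborhood of the closure of $\bU(\R)$.
\begin{enumerate}
\item There are smooth coordinates $Y=(U^\I,Z(U))$ and an invertible $k\times k$ matrix $b(U)$ such that $B(U)U_x=(0,b(U)Z(U)_x)$.
\item In these coordinates, $\partial F^\I/\partial U^\I=a(U)\,\mathrm{Id}$ with a scalar $a\neq0$. (If $k=n$, we put $a=1$.)
\item There is a smooth symmetric positive definite matrix $S(U)$ such that $BS^{-1}=\operatorname{diag}(0,\mathsf b)$ with $\mathsf b+\mathsf b^\top>0$, and such that $S\,\de F$ is symmetric near $U_\pm$.
\item No eigenvector of $A_\pm$ lies in the kernel of $B_\pm=B(U_\pm)$.
\end{enumerate}
\end{hyp}

These are conditions of Kawashima type~\cite{Ka,SK,MZ}. They hold for $B=\mathrm{Id}$ when the end states are strictly hyperbolic. They also hold for shocks with nonzero mass flux in the Navier--Stokes and planar magnetohydrodynamic equations, with positive transport coefficients and any thermodynamically stable equation of state. There $S$ is the Hessian of the mathematical entropy, and $Z$ consists of velocity, temperature and transverse magnetic field. By item~3, the matrices $A_\pm$ are diagonalizable over $\R$.

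\begin{hyp}[End states]\label{h:sonic}
For each sign, either $A_\pm$ is invertible, or the following hold: zero is a simple eigenvalue of $A_\pm$, its right and left eigenvectors satisfy $\ell\,\de^2F(U_\pm)(r,r)\neq0$, and $\bU$ does not converge exponentially to $U_\pm$.
\end{hyp}

At a sonic end state we normalize $\ell=(S_\pm r)^\top$ and $\ell r=1$, where $S_\pm=S(U_\pm)$. Let $E_-$ be the sum of the eigenspaces of $A_-$ with negative eigenvalues, and $E_+$ the sum of those of $A_+$ with positive eigenvalues. These are the outgoing fields.

\begin{hyp}[Liu--Majda condition]\label{h:LM}
We have $\R^n=E_-\oplus E_+\oplus\operatorname{span}\{U_+-U_-\}$.
\end{hyp}

Thus the shock is of Lax type when sonic fields are counted as incoming. The linearization about $\bU$ is $Lv=(\cJ v)_x$, where
\[
\cJ v=B(\bU)v_x-A(x)v,\qquad A(x)v=\de F(\bU)v-(\de B(\bU)v)\bU'.
\]
From now on $S$ stands for $S(\bU(x))$, and $w$ always denotes $Sv$. We consider $L$ on $L^2$ with domain $D(L)=\{v\in L^2:w^\II\in H^1,\ Lv\in L^2\}$.

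\begin{hyp}[Spectral stability]\label{h:spec}
If $\Re\lambda\geq0$ and $Lv=\lambda v$ with $0\neq v\in D(L)$, then $\lambda=0$ and $v$ is a multiple of $\bU'$.
\end{hyp}

\subsection{Main result --- precise statement}

\begin{theorem}\label{t:main}
Assume Hypotheses~\ref{h:structure}--\ref{h:spec}. There are $\varepsilon_0,C>0$ such that the following holds whenever $E_0=\|U_0-\bU\|_{L^1\cap H^2}\leq\varepsilon_0$. Equation~\eqref{e:cl} with initial value $U_0$ has a global solution $U$, with $U-\bU\in C([0,\infty),H^2)$ and unique in the class of Proposition~\ref{p:local}. There is $\delta\in C^1([0,\infty))$ such that $v(x,t)=U(x+\delta(t),t)-\bU(x)$ satisfies, for all $t\geq0$,
\begin{gather}
\|v(t)\|_{H^2}+|\dot\delta(t)|\leq CE_0(1+t)^{-1/4},\qquad|\delta(t)|\leq CE_0,\label{e:main1}\\
\int_t^{2t+1}\Big(\|v_x\|_{H^1}^2+\|\jx^{-1}v\|^2+|\dot\delta|^2\Big)\de s\leq CE_0^2(1+t)^{-1/2},\qquad
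\int_t^{2t+1}\|v\|_{L^\infty}^2\,\de s\leq CE_0^2 .\label{e:main2}
\end{gather}
\end{theorem}

The $L^2$ rate is that of the heat kernel and agrees with the noncharacteristic theory~\cite{MZ}. The last bound is the heat kernel rate $t^{-1/2}$ in $L^\infty$, in a time-averaged sense.

\subsection{Outline}

Section~\ref{s:energy} describes the tail of the profile and proves an energy inequality. Section~\ref{s:core} solves the core problem, and Section~\ref{s:far} adds the far fields. Section~\ref{s:linear} converts these resolvent bounds into decay in time. The nonlinear scheme is set up in Section~\ref{s:scheme} and closed in Section~\ref{s:proof}. The appendices contain the bounds for the sonic model problem and the proof of Theorem~\ref{t:example}.

Hypotheses~\ref{h:structure}--\ref{h:spec} are in force in Sections~\ref{s:energy}--\ref{s:proof}. They are preserved by $(x,F)\mapsto(-x,-F)$, which exchanges the end states, so we give far-field arguments only at $+\infty$.

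\section{Profile asymptotics and energy estimates}\label{s:energy}

\subsection{The tail of the profile}

At a sonic end state we put $\beta=\ell B_\pm r$ and $\alpha(x)=\ell\,\de F(\bU(x))r$.

\begin{lemma}\label{l:profile}
\begin{enumerate}
\item For $0\leq j\leq5$ and $\pm x\geq0$ we have $|\partial_x^j(\bU-U_\pm)|\lesssim\jx^{-1-j}$.
\item At a sonic end state, $\beta>0$ and, as $x\to\pm\infty$,
\[
\alpha=-\frac{2\beta}{x}(1+\mathrm o(1)),\qquad\alpha'=\frac{\alpha^2}{2\beta}+\mathrm O(|x|^{-3}).
\]
\item If $v\in H^1_{\rm loc}$ satisfies $\cJ v=0$ and $\jx^{-1}v\in L^2$, then $v\in H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hypothesis~\ref{h:structure},
\begin{equation}\label{e:coerc}
\Re(S_+B_+\xi\cdot\bar\xi)\gtrsim|(S_+\xi)^\II|^2\gtrsim|B_+\xi|^2,\qquad\xi\in\C^n .
\end{equation}
Together with item~4 of that hypothesis, this gives $\beta>0$.

Since $a\neq0$, the first block of~\eqref{e:profile} determines $U^\I$ in terms of $Z$ near $U_+$, and the second block is an ODE for $Z$. The eigenvalues $\kappa$ of its linearization at $U_+$ are those for which $\kappa B_+\xi=A_+\xi$ has a solution $\xi\neq0$. Suppose $\kappa\in\ri\R\setminus\{0\}$. Since $S_+A_+$ is symmetric, \eqref{e:coerc} gives $B_+\xi=0$ and hence $A_+\xi=0$, which is excluded. So a nonsonic end state is hyperbolic, and convergence is exponential. At a sonic end state $\kappa=0$ is algebraically simple, because $A_+\xi=B_+r$ would force $\beta=0$.

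An orbit converging to such an equilibrium is exponentially close to an orbit on the one-dimensional center manifold~\cite{Va}, and by the ODE the same holds for derivatives. By Hypothesis~\ref{h:sonic}, the latter orbit is not constant. Write it as $U_++\zeta r+\mathrm O(\zeta^2)$ and apply $\ell$ to~\eqref{e:profile}. With $\Gamma=\ell\,\de^2F(U_+)(r,r)\neq0$ we find
\[
\beta\zeta'=\tfrac12\Gamma\zeta^2+\mathrm O(\zeta^3).
\]
Hence $\zeta\sim-2\beta/(\Gamma x)$ and $\zeta^{(j)}=\mathrm O(x^{-1-j})$. Up to exponentially small terms, $\alpha$ is a function of $\zeta$ of the form $\Gamma\zeta+\mathrm O(\zeta^2)$. This proves items 1 and 2.

The equation $\cJ v=0$ is the variational equation of the profile ODE, and its coefficients converge as $x\to\infty$. By roughness of exponential dichotomies~\cite{Co}, a solution that does not grow exponentially must decay exponentially if $U_+$ is nonsonic. If $U_+$ is sonic, the exponentially decaying solutions have codimension one among those that do not grow exponentially, and $\bU'$ spans a complement. In both cases $v$ and its derivatives are $\mathrm O(x^{-2})$.
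\end{proof}

\subsection{An energy inequality}

In terms of $w=Sv$ the flux is
\begin{equation}\label{e:flux}
\cJ v=\cB w_x+\cC w-\cA w,\qquad\cB=\operatorname{diag}(0,\mathsf b),\quad\cA=\de F(\bU)S^{-1}.
\end{equation}
Here $\cC=\mathrm O(\jx^{-2})$ has vanishing first block row. If $w^\II=0$, then $v\in\ker B=\ker\de Z$, so $\cA_{11}=a\,(S^{-1})_{11}$. This block is symmetric and definite. Hence the antisymmetric part $\cA_{\rm a}$ of $\cA$ has compact support and vanishing $(1,1)$ block. We write $\cA_{\rm s}$ for the symmetric part. The first block row of~\eqref{e:flux} shows that $D(L)=\{v\in H^1:w^\II\in H^2\}$. We also note that
\begin{equation}\label{e:Lweak}
\|v_x\|_{H^{-1}}+\|Lv\|_{H^{-1}}\lesssim|w|_\cD .
\end{equation}

The next lemma combines a weight of Goodman type~\cite{Go} with a Kawashima compensator, as in~\cite{MZ}. We need the version without an unweighted $L^2$ term on the right.

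\begin{lemma}\label{l:energy}
There is an inner product $\langle f,v\rangle_*=\langle f,\omega Sv\rangle+\cK(f,v)$, equivalent to that of $L^2$, with the following properties. The scalar weight $\omega$ satisfies $1\lesssim\omega\lesssim1$ and $|\omega'|\lesssim\jx^{-2}$. We have
\begin{equation}\label{e:K}
|\cK(f,v)|\lesssim\|f\|_{H^{-1}}\min\{\|v\|,|w|_\cD\},
\end{equation}
and there are $c,C>0$ such that
\begin{equation}\label{e:energy}
\Re\langle Lv,v\rangle_*\leq-c|w|_\cD^2+C\|\jx^{-1}w^\II\|^2,\qquad v\in D(L).
\end{equation}
In particular, $|\langle f,v\rangle_*|\lesssim|f|_\lambda^*|w|_\lambda$.
\end{lemma}

\begin{proof}
For a smooth bounded weight $\omega$, integration by parts gives
\begin{equation}\label{e:identity}
\begin{split}
-\Re\langle Lv,\omega w\rangle={}&\Re\langle\omega\mathsf bw_x^\II,w_x^\II\rangle+\tfrac12\langle(\omega\cA_{\rm s}'-\omega'\cA_{\rm s})w,w\rangle\\
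&+\Re\langle\cC w-\cA_{\rm a}w,\omega w_x\rangle+\Re\langle\cB w_x+\cC w,\omega'w\rangle .
\end{split}
\end{equation}
Take $\omega=\exp(-\Xi\operatorname{sgn}(a)\arctan x)$ with $\Xi$ large. The first term is at least $c\int\omega|w_x^\II|^2$, and
\[
-\tfrac12\omega'\cA_{\rm s}w\cdot\bar w\geq\Xi\,\omega\jx^{-2}\big(c|w^\I|^2-C|w^\II|^2\big).
\]
The derivative $w_x^\I$ occurs only against $(\cA_{\rm a})_{12}w^\II$, and we remove it by parts. All remaining terms are then bounded by
\[
\int\omega\Big(\tfrac c2|w_x^\II|^2+C\jx^{-2}|w^\I|^2+C_\Xi\jx^{-2}|w^\II|^2\Big)\de x,
\]
with $c$ and $C$ independent of $\Xi$. Fixing $\Xi$ large, we obtain, with new constants,
\begin{equation}\label{e:goodman}
\Re\langle Lv,\omega w\rangle\leq-c\big(\|w_x^\II\|^2+\|\jx^{-1}w\|^2\big)+C\|\jx^{-1}w^\II\|^2 .
\end{equation}

By the theorem of Shizuta and Kawashima~\cite{SK}, items 3 and 4 of Hypothesis~\ref{h:structure} provide real skew-symmetric matrices $K_\pm$ with
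\[
\Re(K_\pm A_\pm\xi\cdot\bar\xi)\geq c|\xi|^2-C|(S_\pm\xi)^\II|^2,\qquad\xi\in\C^n .
\]
The form $\cK(f,v)=\epsilon\sum_\pm\langle K_\pm\Lambda\chi_\pm f,\partial_x\Lambda\chi_\pm v\rangle$ is Hermitian and satisfies~\eqref{e:K}, with a constant proportional to $\epsilon$. Put $y_\pm=\Lambda\chi_\pm v$. By Lemma~\ref{l:profile},
\[
\|\Lambda\chi_\pm Lv+A_\pm\partial_xy_\pm\|+\|(S_\pm\partial_xy_\pm)^\II\|\lesssim\|w_x^\II\|+\|\jx^{-1}w\|,
\]
and $\|w_x\|_{H^{-1}}\lesssim\sum_\pm\|\partial_xy_\pm\|+\|\jx^{-1}w\|$. Therefore
\[
\Re\cK(Lv,v)\leq-c\epsilon\|w_x\|_{H^{-1}}^2+C\epsilon\big(\|w_x^\II\|^2+\|\jx^{-1}w\|^2\big).
\]
Adding this to~\eqref{e:goodman} with $\epsilon$ small proves~\eqref{e:energy}. The last claim follows from $|\omega w|_\lambda\lesssim|w|_\lambda$, \eqref{e:K} and~\eqref{e:dual}.
\end{proof}

\begin{corollary}
The operator $L$ generates a strongly continuous semigroup on $L^2$.
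\end{corollary}

\begin{proof}
By~\eqref{e:energy} and the Lumer--Phillips theorem~\cite{EN}, it suffices to solve $(\lambda-L)v=f$ for large real $\lambda$. After adding $-\epsilon w_{xx}$, the Lax--Milgram lemma gives a solution $w\in H^1$. The computation~\eqref{e:identity} with $\omega=1$ bounds $\|w\|+\|w_x^\II\|$ uniformly in $\epsilon$. A weak limit as $\epsilon\to0$ is a solution in $D(L)$.
\end{proof}

\section{Resolvent analysis in the core}\label{s:core}

Fix a real $\varpi\in C_c^\infty(\R,\R^n)$ with $\langle\bU',\varpi\rangle=1$. We factor out translations by setting
\[
\Pi v=v-\langle v,\varpi\rangle\bU',\qquad\cR(\lambda)=\Pi(\lambda-L)^{-1}.
\]

\begin{prop}[Uniform resolvent bound]\label{p:core}
The half-plane $\Re\lambda>0$ lies in the resolvent set of $L$, and there
\begin{equation}\label{e:core}
|S\cR(\lambda)f|_\lambda\lesssim|f|_\lambda^*,\qquad f\in L^2 .
\end{equation}
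Moreover, $\re^{-\gamma t}\re^{Lt}$ is bounded on $L^2$ for every $\gamma>0$.
\end{prop}

\begin{proof}
We claim that, for $\Re\lambda>0$, all solutions $(v,d)\in D(L)\times\C$ of
\begin{equation}\label{e:border}
(\lambda-L)v=f+d\,\bU',\qquad\langle v,\varpi\rangle=0,
\end{equation}
satisfy $|w|_\lambda+|d|\lesssim|f|_\lambda^*$. The proposition follows from this claim. Indeed, if $(\lambda-L)u=f$, then $v=\Pi u$ and $d=-\lambda\langle u,\varpi\rangle$ solve~\eqref{e:border}. Hence $\|u\|\leq C_\gamma\|f\|$ on each half-plane $\Re\lambda\geq\gamma$. Since large real $\lambda$ lie in the resolvent set, so does the open right half-plane. On a Hilbert space, boundedness of the resolvent on a half-plane implies the corresponding growth bound, by the Gearhart--Pr\"uss theorem~\cite{EN}.

\emph{Step 1: reduction to $\lambda\to0$.} Put $e=|f|_\lambda^*+|d|$. Lemma~\ref{l:energy} and~\eqref{e:Lweak} give
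\begin{equation}\label{e:two}
\gamma\|v\|^2+|w|_\cD^2\lesssim e|w|_\lambda+\|\jx^{-1}w^\II\|^2,\qquad|\lambda|\,\|v\|_{H^{-1}}\lesssim|w|_\cD+e .
\end{equation}
By~\eqref{e:split}, the second bound implies $\min\{1,|\lambda|\}\|v\|\lesssim|w|_\cD+e$. Altogether,
\begin{equation}\label{e:apriori}
|w|_\lambda\lesssim|f|_\lambda^*+|d|+\|\jx^{-1}w^\II\| .
\end{equation}
Suppose the claim fails. Then there are solutions with $|w_m|_{\lambda_m}+|d_m|=1$ and $|f_m|^*_{\lambda_m}\to0$. By~\eqref{e:apriori}, we reach a contradiction once we show, along a subsequence, that
\begin{equation}\label{e:goal}
d_m\to0,\qquad\|\jx^{-1}w_m^\II\|\to0 .
\end{equation}

If $|\lambda_m|\to\infty$, then $\|v_m\|_{H^{-1}}\to0$ by~\eqref{e:two}. Hence $d_m=-\langle v_m,L^*\varpi\rangle-\langle f_m,\varpi\rangle\to0$, and $\|w_m^\II\|^2\leq\|w_m^\II\|_{H^{-1}}\|w_m^\II\|_{H^1}\to0$. This is~\eqref{e:goal}.

Otherwise we may assume $\lambda_m\to\lambda_\infty$ and $d_m\to d$. Then $|\lambda_m|\lesssim\rho(\lambda_m)$, so the first block row of~\eqref{e:border} and~\eqref{e:dual} yield
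\begin{equation}\label{e:H1}
\|\partial_xw_m\|\lesssim1 .
\end{equation}
Thus $v_m\to v$ in $L^2_{\rm loc}$ along a subsequence. The limit satisfies $w_x,\jx^{-1}w\in L^2$, $\langle v,\varpi\rangle=0$ and $(\lambda_\infty-L)v=d\,\bU'$.

If $\lambda_\infty\neq0$, then $\|v_m\|$ is bounded and $v\in D(L)$. Hypothesis~\ref{h:spec} gives $v=d\,\bU'/\lambda_\infty$, so $d=0$ and $v=0$. Boundedness in $L^2$ and local convergence imply~\eqref{e:goal}. It remains to treat $\lambda_\infty=0$. We drop the index $m$ from $\lambda$ and $\rho$.

\emph{Step 2: the limit vanishes.} The vectors $c_\pm=\cJ v+d(\bU-U_\pm)$ are constant, and $c_--c_+=d(U_+-U_-)$. We show that $c_+$ lies in the complexification of $E_+$. If $U_+$ is sonic, then $\ell A(x)=\mathrm O(1/x)$. So $\ell c_+$ is square integrable on $(0,\infty)$ and therefore vanishes.

Now let $\mu<0$ be an eigenvalue of $A_+$, with spectral projection $P$. We test~\eqref{e:border} against an approximate solution of the adjoint equation. On the range of $P$, define
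\[
\mathsf N=\frac\lambda\mu-\frac{\lambda^2}{\mu^3}PB_+P .
\]
The projection $P$ is orthogonal for the inner product given by $S_+$. In that inner product $PB_+P$ has positive definite real part on the range of $P$, by~\eqref{e:coerc} and item~4 of Hypothesis~\ref{h:structure}. Since $\lambda^2=-\nu^2+\mathrm O(\gamma|\lambda|)$, we obtain $|\re^{\mathsf Nx}P|\lesssim\re^{-c\rho^2x}$ for $x\geq-1$ and small $\lambda$. Let $Q=PQ(1-P)$ solve $Q(\mu-A_+)=PB_+(1-P)$, and put $\Psi=\re^{\mathsf Nx}(P+\mathsf NQ)$. Then
\[
\lambda\Psi-\Psi_xA_+-\Psi_{xx}B_+=\re^{\mathsf Nx}\Big(\frac{\lambda^2}{\mu^2}\big[PB_+P+Q(\mu-A_+)-PB_+\big]+\mathrm O(|\lambda|^3)\Big),
\]
and the square bracket is zero. By Lemma~\ref{l:profile}, it follows that
\begin{equation}\label{e:adj}
\big|\lambda\Psi-\Psi_xA(x)-(\Psi_xB(\bU))_x\big|\lesssim\big(|\lambda|^3+|\lambda|\jx^{-1}\big)\re^{-c\rho^2x},\qquad x\geq-1 .
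\end{equation}
Recall that $\|v_m\|\lesssim\rho^{-1}$, $\|\jx^{-1}v_m\|\lesssim1$ and $|\lambda|\leq\rho$. We integrate the right side of~\eqref{e:adj} against $|v_m|$, splitting the second term at $x_1=|\lambda|^{-3/2}$. The result is at most a constant times
\[
|\lambda|^3\rho^{-2}+|\lambda|x_1^{1/2}+|\lambda|x_1^{-1}\rho^{-2}\leq|\lambda|+|\lambda|^{1/4}+|\lambda|^{1/2}\longrightarrow0 .
\]
The rows of $\chi_+\Psi$ are bounded in $|\cdot|_\lambda$, so $\int\chi_+\Psi f_m\to0$. Also, $\Psi$ is uniformly bounded on $[-1,\infty)$ and tends to $P$ locally with its derivatives. Multiply~\eqref{e:border} by $\chi_+\Psi$, integrate by parts, and let $m\to\infty$. On the left, only terms with a derivative on $\chi_+$ survive, and we find
\[
\int\chi_+'P\cJ v\,\de x=d\int\chi_+P\bU'\,\de x=-d\int\chi_+'P(\bU-U_+)\,\de x .
\]
This says $Pc_+=0$. So $c_+$ is outgoing, and likewise $c_-$.

Hypothesis~\ref{h:LM} now gives $d=0$ and $c_\pm=0$, that is, $\cJ v=0$. By Lemma~\ref{l:profile}, $v\in D(L)$. Hypothesis~\ref{h:spec} and $\langle v,\varpi\rangle=0$ yield $v=0$.

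\emph{Step 3: no concentration at infinity.} We know that $d_m\to0$ and $v_m\to0$ locally. In particular, $\|\jx^{-3/2}v_m\|\to0$. Let $l$ be a left eigenvector of $A_+$ with eigenvalue $\mu\neq0$, and put $y=\chi_+lv_m$. Then
\[
\lambda y+\mu y_x=\chi_+lf_m+G_x+h,\qquad G=\chi_+l(\cJ v_m+A_+v_m),\qquad h=d_m\chi_+l\bU'-\chi_+'l\cJ v_m .
\]
Using~\eqref{e:H1}, we have
\[
\|G\|+\|\jx h\|+\rho\|y\|+\|y_x\|+\|\jx^{-1}y\|\lesssim1 .
\]
Multiply the equation by $\chi_+(\cdot-x_0)\bar y$, integrate, and take real parts. Since $\gamma\leq\rho^2$, the quantity $J=\int\chi_+'(x-x_0)|y|^2\,\de x$ satisfies $J\lesssim1+J^{1/2}$, uniformly in $x_0$ and $m$. Hence $y$ is bounded in the uniformly local $L^2$ norm, and $\|\jx^{-1}y\|_{L^2(R,\infty)}\lesssim R^{-1/2}$. Together with local convergence, this gives $\|\jx^{-1}y\|\to0$. The same holds for all nonsonic components at $-\infty$.

It remains to treat $\phi_m=\ell v_m$ on a sonic side. We use~\eqref{e:identity} with $\omega=1$. The terms containing $\cC$, $\cA_{\rm a}$, $f_m$ and $d_m$ tend to zero, and those containing $\gamma$ and $\mathsf b$ are nonnegative. Therefore
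\[
\limsup_{m\to\infty}\,\langle\cA_{\rm s}'w_m,w_m\rangle\leq0 .
\]
On a sonic side, $\ell\,\de F(\bU)=\mathrm O(1/|x|)$ implies $\ell\cA_{\rm s}'\ell^\top=\alpha'+\mathrm O(|x|^{-3})$. Writing $v_m=\phi_mr+v_m^\perp$, we obtain
\[
\cA_{\rm s}'w_m\cdot\bar w_m=\alpha'|\phi_m|^2+\mathrm O\big(\jx^{-2}|v_m^\perp||v_m|+\jx^{-3}|v_m|^2\big).
\]
The integral of the error tends to zero, as does the whole contribution of a nonsonic side. By Lemma~\ref{l:profile}, $\alpha'\geq\beta x^{-2}$ for large $|x|$. Hence $\jx^{-1}\phi_m\to0$ in $L^2$ on each sonic half-line. This proves~\eqref{e:goal}.
\end{proof}

At low frequencies we use the proposition in the following form.

\begin{corollary}\label{c:core}
For $\Re\lambda>0$, $|\lambda|\leq1$, $\jx h\in L^2$ and $G\in H^1$, we have
\[
\|\cR(\lambda)(h+G_x)\|\lesssim\rho^{-1}\big(\|\jx h\|+\|G\|\big).
\]
\end{corollary}

\begin{proof}
In view of~\eqref{e:dual}, only $G^\I$ needs attention. Define $v_1\in D(L)$ by $Sv_1=(\cA_{11}^{-1}G^\I,0)$. By~\eqref{e:flux},
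\[
G_x-(\lambda-L)v_1=-\lambda v_1+(0,\tilde G_x),\qquad\|v_1\|+\|\tilde G\|\lesssim\|G\| .
\]
Since $|\lambda|\leq\rho$, the right side is $\mathrm O(\|G\|)$ in $|\cdot|_\lambda^*$. Now apply $\cR(\lambda)$ and use~\eqref{e:core}.
\end{proof}

\section{Far-field/core decomposition near the origin}\label{s:far}

In this section $\Re\lambda>0$ and $|\lambda|\leq1$. With bases $r_i^\pm$ of eigenvectors of $A_\pm$ and dual bases $l_i^\pm$, any data decompose as
\begin{equation}\label{e:decomp}
f=\sum_\pm\sum_{i=1}^n\chi_\pm(l_i^\pm f)\,r_i^\pm .
\end{equation}
For each term we solve a scalar far-field problem and pass the residual to Corollary~\ref{c:core}. We write $\hat g(\lambda)=\int_0^\infty\re^{-\lambda t}g(t)\,\de t$. For $0<\gamma\leq\frac12$, we let $\int_{\rm low}$ denote integration in $\nu$ over $\{|\gamma+\ri\nu|\leq1\}$. Then
\begin{equation}\label{e:low}
\int_{\rm low}\big(\rho^{-2}+|\lambda|^{-3/2}\big)\de\nu\lesssim\gamma^{-1/2}.
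\end{equation}

\subsection{Transported fields}

\begin{lemma}\label{l:trans}
Let $A_+r=\mu r$ with $\mu\neq0$. For scalar $f\in L^1\cap L^2$ and $g\in L^1([0,\infty),H^1)$, we have
\begin{gather*}
\|\cR(\lambda)(\chi_+fr)\|\lesssim\rho^{-1}\|f\|_{L^1},\\
\Big(\int_{\rm low}\|\cR(\lambda)(\chi_+\hat g_xr)\|^2\de\nu\Big)^{1/2}\lesssim\int_0^\infty\big(\|g\|+\gamma^{-1/4}\|g\|_\cG\big)\de t .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\phi\in H^2$ solve $\lambda\phi+\mu\phi_x-\phi_{xx}=f$. Then
\[
(\lambda-L)(\chi_+\phi r)-\chi_+fr=-\partial_x\big[\cJ(\chi_+\phi r)+\chi_+(\mu\phi-\phi_x)r\big]+\chi_+'(\mu\phi-\phi_x)r .
\]
The square bracket is $\mathrm O(|\phi_x|+\jx^{-1}|\phi|)$. By Corollary~\ref{c:core},
\begin{equation}\label{e:trans}
\|\cR(\lambda)(\chi_+fr)\|\lesssim\|\phi\|+\rho^{-1}\|\phi\|_\cG .
\end{equation}
We have $\phi=\mathsf G*f$, where
\[
\mathsf G(x)=(\mu^2+4\lambda)^{-1/2}\exp\Big(\tfrac12\big(\mu x-|x|\sqrt{\mu^2+4\lambda}\,\big)\Big).
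\]
Since $\Re\sqrt{\mu^2+4\lambda}-|\mu|\gtrsim\rho^2$ and $\big|\sqrt{\mu^2+4\lambda}-|\mu|\big|\lesssim|\lambda|$, this kernel satisfies
\[
\rho\|\mathsf G\|+\|\mathsf G_x\|+\|\mathsf G\|_{L^\infty}\lesssim1 .
\]
The first claim follows from Young's inequality.

For the second, let $\Phi_t+\mu\Phi_x-\Phi_{xx}=g$ with $\Phi(0)=0$. With the weight $m=\exp(-\frac\mu2\arctan x)$ we have
\[
\frac{\de}{\de t}\int m|\Phi|^2\de x+\int m\Big(|\Phi_x|^2+\frac{\mu^2}{4}\jx^{-2}|\Phi|^2\Big)\de x\leq2\int m|g||\Phi|\,\de x .
\]
Hence $\|\Phi\|_{L^2([0,\infty),\cG)}\lesssim\int_0^\infty\|g\|\,\de t$. For $f=\hat g_x$ we have $\phi=\hat\Phi_x$ and $(\mu-\partial_x)\phi=\hat g-\lambda\hat\Phi$. The operator $(\mu-\partial_x)^{-1}$ is convolution with an exponentially decaying kernel, so it is bounded on $\cG$. Thus~\eqref{e:trans} gives
\[
\|\cR(\lambda)(\chi_+\hat g_xr)\|\lesssim\|\hat\Phi\|_\cG+\rho^{-1}\|\hat g\|_\cG .
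\]
We use Plancherel's theorem for the first term and~\eqref{e:low} for the second.
\end{proof}

\subsection{The sonic field}

The following bounds for the resolvent of~\eqref{e:heur} are proved in Appendix~\ref{s:bessel}.

\begin{lemma}\label{l:model}
Let $\sigma\neq0$, $|\arg\sigma|\leq\pi/4$ and $f\in C_c^\infty(0,\infty)$. Let $\kappa=\|f\|_{L^1}$, or else let $\kappa=|\sigma|^{1/2}\|g\|$, where $f=g_X$ with $g\in C_c^\infty(0,\infty)$. The equation
\[
\sigma^2\phi-\Big(\phi_X+\frac2X\phi\Big)_X=f,\qquad X>0,
\]
has a smooth solution, decaying exponentially with all derivatives, such that, uniformly in $\sigma$,
\[
\|\phi\|\lesssim|\sigma|^{-3/2}\kappa,\qquad|\sigma|^2\|\phi\|+\Big\||\phi_{XX}|+\frac{|\phi_X|}{X}+\frac{|\phi|}{X^2}\Big\|_{L^2(1,\infty)}\lesssim\|f\|+\kappa .
\]
\end{lemma}

\begin{lemma}\label{l:sonic}
Let $U_+$ be sonic, with sonic eigenvector $r$. For scalar $f\in L^1\cap L^2$ and $g\in H^1$, we have
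\begin{align}
\|\cR(\lambda)(\chi_+fr)\|&\lesssim\big(|\lambda|^{-3/4}+\rho^{-1}\big)\|f\|_{L^1\cap L^2},\label{e:sonic1}\\
\|\cR(\lambda)(\chi_+g_xr)\|&\lesssim\big(|\lambda|^{-3/4}+\rho^{-1}\big)|\lambda|^{1/4}\|g\|+\rho^{-1}\|g\|_\cG .\label{e:sonic2}
\end{align}
\end{lemma}

The product $\rho^{-1}|\lambda|^{1/4}$ in~\eqref{e:sonic2} is the interaction term.

\begin{proof}
We use $X(x)=-2\beta/\alpha(x)$ as the far-field coordinate, which removes the logarithmic corrections in the tail of $\bU$. By Lemma~\ref{l:profile}, $X'=1+\mathrm O(1/x)$ and $X''=\mathrm O(1/x)$. Fix $R\geq1$ such that $X\geq1$ and $\frac12\leq X'\leq2$ on $[R,\infty)$.

Let $\chi_2=\chi_+(\cdot-R-4)$. The functions $(\chi_+-\chi_2)f$ and $\chi_+g_x-(\chi_2g)_x$ are supported in a fixed compact set. Their norms are $\mathrm O(\|f\|)$ and $\mathrm O(\|g\|_\cG)$, so they are covered by Corollary~\ref{c:core}. Also $\|(\chi_2g)_x\|\lesssim\|g\|_\cG$. By density, we may thus assume $f,g\in C_c^\infty(R+2,\infty)$, and we treat~\eqref{e:sonic2} as the case $f=g_x$.

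Define $\tilde f$ by $\beta X'(x)\tilde f(X(x))=f(x)$. If $f=g_x$, then $\tilde f$ is the $X$-derivative of $g/\beta$. Let $\phi$ be given by Lemma~\ref{l:model}, with data $\tilde f$ and $\sigma^2=\lambda/\beta$, and regard it as a function of $x\geq R$. In the two cases, $\kappa\lesssim\|f\|_{L^1}$ and $\kappa\lesssim|\lambda|^{1/4}\|g\|$, respectively. By the choice of $X$,
\begin{equation}\label{e:phi}
\lambda X'\phi-\partial_x(\beta\phi_X-\alpha\phi)=f .
\end{equation}
Let $A^\#$ satisfy $A_+A^\#=1-r\ell$. We add a corrector in the nonsonic directions,
\[
v_1=\phi r+\phi^\perp,\qquad\phi^\perp=A^\#\big(B_+r\,\phi_x-\de F(\bU)r\,\phi\big),
\]
and note that $\de F(\bU)r=\mathrm O(1/x)$. Put $\Omega=|\phi_{XX}|+|\phi_X|/X+|\phi|/X^2$. By Lemma~\ref{l:profile},
\[
\cJ v_1=B_+r\,\phi_x-\de F(\bU)r\,\phi-A_+\phi^\perp+\mathrm O(\Omega)=(\beta\phi_X-\alpha\phi)\,r+G_1,\qquad|G_1|\lesssim\Omega .
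\]
With~\eqref{e:phi} we obtain, on $[R,\infty)$,
\[
(\lambda-L)v_1=fr+\lambda\phi\big[(1-X')r-A^\#\de F(\bU)r\big]+\partial_x\big(\lambda\phi A^\#B_+r-G_1\big).
\]
The square bracket is $\mathrm O(1/x)$.

Now let $\chi_1=\chi_+(\cdot-R-1)$, which equals one on the support of $f$. The commutator terms are supported in $[R,R+2]$, where $|\phi|+|\phi_X|\lesssim\Omega$. Hence $\chi_1v_1\in H^2$ satisfies
\[
(\lambda-L)(\chi_1v_1)=fr+h+G_x,\qquad\|\jx h\|+\|G\|\lesssim|\lambda|\|\phi\|+\|\Omega\|_{L^2(1,\infty)}\lesssim\|f\|+\kappa .
\]
By interpolation, $\|\chi_1v_1\|\lesssim\|\phi\|+\|\phi_{XX}\|_{L^2(1,\infty)}$. Corollary~\ref{c:core} and $\rho\leq1$ give
\[
\|\cR(\lambda)(fr)\|\lesssim|\lambda|^{-3/4}\kappa+\rho^{-1}(\|f\|+\kappa),
\]
which proves both estimates.
\end{proof}

\section{Linear estimates}\label{s:linear}

Let $I_j=[2^j-1,2^{j+1}-1]$ for $j\geq0$. We measure forcing terms by
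\[
\nm g=\sup_{j\geq0}2^{j/4}\Big(\|g\|_{L^2(I_j,H^1)}+\|g\|_{L^1(I_j,\cG)}\Big).
\]
Summing over $j$ and using the Cauchy--Schwarz inequality, we have for $T\geq0$
\begin{equation}\label{e:gsum}
\int_0^T\|g\|\,\de t\lesssim(1+T)^{1/4}\nm g,\qquad\int_T^\infty\|g\|_{H^1}^2\de t\lesssim(1+T)^{-1/2}\nm g^2,\qquad\int_0^\infty\|g\|_\cG\,\de t\lesssim\nm g .
\end{equation}

\begin{theorem}[Linear estimates]\label{t:linear}
Suppose that $\mathfrak m=\|v_0\|_{L^1\cap H^2}+\nm g$ is finite, and let
\[
v(t)=\Pi\re^{Lt}v_0+\int_0^t\Pi\re^{L(t-s)}g_x(s)\,\de s .
\]
Then, for $t\geq0$ and $j\geq0$,
\[
\|v(t)\|\lesssim\mathfrak m(1+t)^{-1/4},\qquad\int_{I_j}|w|_\cD^2\,\de t\lesssim\mathfrak m^22^{-j/2}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: averaged decay in $L^2$.} We show that
\begin{equation}\label{e:avg}
\int_0^T\|v\|^2\de t\lesssim\mathfrak m^2T^{1/2},\qquad T\geq2 .
\end{equation}
We may set $g=0$ for $t>T$. Take $\gamma=1/T$. By Plancherel's theorem, it suffices to bound $\int_\R\|\cR(\lambda)(v_0+\hat g_x)\|^2\de\nu$ by $C\mathfrak m^2\gamma^{-1/2}$.

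For $|\lambda|\geq1$, the operators $\cR(\lambda)$ are uniformly bounded on $L^2$, and $\cR(\lambda)v_0=\lambda^{-1}(\Pi v_0+\cR(\lambda)Lv_0)$. This range contributes $\mathrm O(\mathfrak m^2)$.

For $|\lambda|\leq1$, we decompose $v_0$ and $\hat g_x$ as in~\eqref{e:decomp} and apply Lemmas~\ref{l:trans} and~\ref{l:sonic}. By~\eqref{e:low} and~\eqref{e:gsum}, every term is $\mathrm O(\mathfrak m^2\gamma^{-1/2})$, except possibly
\begin{equation}\label{e:rest}
\int_{\rm low}\big(|\lambda|^{-1}+\rho^{-2}|\lambda|^{1/2}\big)\|\hat g\|^2\de\nu .
\end{equation}
For $0<\mu\leq1$, split $g$ at time $1/\mu$. Bounding the transform of the early part uniformly, and that of the late part by Plancherel's theorem, we get from~\eqref{e:gsum}
\[
\int_{|\nu|\leq\mu}\|\hat g\|^2\de\nu\lesssim\mu\Big(\int_0^{1/\mu}\|g\|\,\de t\Big)^2+\int_{1/\mu}^\infty\|g\|^2\de t\lesssim\mu^{1/2}\nm g^2 .
\]
We sum over the shells $\mu/2<|\lambda|\leq\mu$ with dyadic $\mu\in[\gamma,1]$. This bounds~\eqref{e:rest} by a constant times
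\[
\nm g^2\sum_\mu\Big(\mu^{-1/2}+\frac{\mu}{\gamma+\mu^2}\Big)\lesssim\gamma^{-1/2}\nm g^2,
\]
and~\eqref{e:avg} follows.

\emph{Step 2: decay of the dissipation.} Let $j\geq1$. Choose a smooth $\vartheta(t)\in[0,1]$ that vanishes for $t\leq2^{j-1}-1$, equals one for $t\geq2^j-1$, and has $|\vartheta'|\lesssim2^{-j}$. Since $\re^{Lt}\bU'=\bU'$, we have $\Pi\re^{Lt}=\Pi\re^{Lt}\Pi$. Therefore
\[
\vartheta(t)v(t)=\int_0^t\Pi\re^{L(t-s)}\big(\vartheta'v+\vartheta g_x\big)(s)\,\de s .
\]
To estimate this on $I_j$, we may set the forcing to zero after $I_j$. We apply~\eqref{e:core}, \eqref{e:dual} and Plancherel's theorem with $\gamma=2^{-j}$, so that $\rho^{-2}\leq2^j$. Using~\eqref{e:avg}, we obtain
\[
\int_{I_j}|w|_\cD^2\,\de t\lesssim2^{-j}\int_{I_{j-1}}\|v\|^2\de t+\int_{I_{j-1}\cup I_j}\|g\|_{H^1}^2\de t\lesssim\mathfrak m^22^{-j/2}.
\]

\emph{Step 3: pointwise decay in time.} For $g$ smooth in time we have $v_t=Lv+g_x+d\,\bU'$, where $d=-\langle Lv+g_x,\varpi\rangle$ satisfies $|d|\lesssim\|\jx^{-1}v\|+\|g\|$. Lemma~\ref{l:energy} gives
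\[
\frac{\de}{\de t}\|v\|_*^2+c|w|_\cD^2\lesssim\|\jx^{-1}v\|^2+\|g\|_{H^1}^2 .
\]
The integrated form extends to general $g$ by density. On $I_0$, both claims follow from Gr\"onwall's inequality. For $j\geq1$, estimate~\eqref{e:avg} provides $t_0\in I_{j-1}$ with $\|v(t_0)\|^2\lesssim\mathfrak m^22^{-j/2}$. We integrate from $t_0$ to $t\in I_j$ and use Step~2.
\end{proof}

\section{Nonlinear iteration scheme and damping estimate}\label{s:scheme}

In the coordinates $Y=(U^\I,Z)$, equation~\eqref{e:cl} reads
\begin{equation}\label{e:Y}
Y_t^\I=-a(Y)Y_x^\I-a_{12}(Y)Y_x^\II,\qquad Y_t^\II=b_0(Y)Y_{xx}^\II+q(Y,Y_x).
\end{equation}
Here $q$ is a polynomial of degree at most two in $Y_x$, with $q(Y,0)=0$. Let $\bar Y=Y(\bU)$ and $M=(\partial U/\partial Y)(\bar Y)$. By Hypothesis~\ref{h:structure}, $(SMy)^\II=\mathsf b^{-1}b\,y^\II$, while $(My)^\I=y^\I$. Hence $\tilde S=M^\top SM$ is block diagonal, and $\tilde S_{22}b_0(\bar Y)$ has positive definite real part. So~\eqref{e:Y} couples transport with a scalar speed to a uniformly parabolic system. We use the standard local theory for such systems~\cite{Ka,Se}, applied about a smooth background as in~\cite{MZ}.

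\begin{prop}[Local well-posedness]\label{p:local}
There are $\varepsilon_1,T_1>0$ such that, if $\|U_0-\bU\|_{H^2}\leq\varepsilon_1$, then~\eqref{e:cl} has a unique solution on $[0,T_1]$ with initial value $U_0$ and
\[
U-\bU\in C([0,T_1],H^2)\cap C^1([0,T_1],L^2),\qquad Z(U)-Z(\bU)\in L^2([0,T_1],H^3).
\]
\end{prop}

By translation invariance, the solution continues as long as it stays close in $H^2$ to a translate of $\bU$.

\subsection{The modulated perturbation}

Let $v(x,t)=U(x+\delta(t),t)-\bU(x)$. As long as $\|v\|_{H^2}$ is small, the implicit function theorem determines a $C^1$ function $\delta$ from the condition $\langle v(t),\varpi\rangle=0$. Since $\bU'\in L^1\cap H^2$, we have $|\delta(0)|+\|v(0)\|_{L^1\cap H^2}\lesssim E_0$. The perturbation solves
\begin{equation}\label{e:pert}
v_t=Lv+g_x+\dot\delta\,\bU',\qquad g=N(v)+\dot\delta v,
\end{equation}
where
\[
\begin{split}
N(v)={}&\big(B(\bU+v)-B(\bU)\big)v_x+\big(B(\bU+v)-B(\bU)-\de B(\bU)v\big)\bU'\\
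&-\big(F(\bU+v)-F(\bU)-\de F(\bU)v\big).
\end{split}
\]
Applying $\Pi$ to the Duhamel formula gives
\begin{equation}\label{e:duhamel}
v(t)=\Pi\re^{Lt}v(0)+\int_0^t\Pi\re^{L(t-s)}g_x(s)\,\de s .
\end{equation}

\begin{lemma}[Nonlinear estimates]\label{l:nl}
Put $D=\|v_x\|_{H^1}+\|\jx^{-1}v\|$. If $\|v\|_{H^2}$ is sufficiently small, then
\begin{gather*}
|\dot\delta|\lesssim\|\jx^{-1}v\|\lesssim\|v\|_{L^\infty},\qquad\|v\|_{W^{1,\infty}}^2\lesssim\|v\|_{H^1}D,\\
\|g\|_{H^1}\lesssim\|v\|_{W^{1,\infty}}\|v\|_{H^2},\qquad\|g\|_\cG\lesssim\|v\|_{W^{1,\infty}}D .
\end{gather*}
\end{lemma}

\begin{proof}
Pairing~\eqref{e:pert} with $\varpi$ gives $\dot\delta(1-\langle v,\varpi'\rangle)=\langle N,\varpi'\rangle-\langle v,L^*\varpi\rangle$, which proves the first bound. The second follows from $\|f\|_{L^\infty}^2\leq\|f\|\|f_x\|$. The remaining two follow from
\[
|N|\lesssim|v|\big(|v|+|v_x|\big),\qquad|N_x|\lesssim\big(|v|+|v_x|\big)\big(|v_{xx}|+|v_x|+\jx^{-2}|v|\big).\qedhere
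\]
\end{proof}

\subsection{Nonlinear damping}

The forcing $g_x$ contains two derivatives of $v$. We control them with a second variable,
\[
y(x,t)=Y(U(x+\delta(t),t))-\bar Y(x).
\]
For small $\|v\|_{H^2}$, the chain rule shows that $v$ and $y$ have comparable norms in each of $L^2$, $H^2$ and $\cG$, and that $D$ is comparable to $\|y_{xx}\|+\|y\|_\cG$.

\begin{prop}[Nonlinear damping]\label{p:damping}
There are $c,C>0$ and a functional $\mathcal E$, comparable to $\|y_{xx}\|^2$, such that, as long as $\|v\|_{H^2}$ is sufficiently small,
\[
\frac{\de}{\de t}\mathcal E+c\,\mathcal E\leq C|w|_\cD^2,\qquad D^2\leq C\big(\mathcal E+|w|_\cD^2\big).
\]
\end{prop}

\begin{proof}
Put $\mathfrak h=\|y_{xx}\|+\|y^\II_{xxx}\|$ and $\mathfrak l=\|y_{xx}^\II\|+\|y\|_\cG$. Interpolation gives $\|v_x\|\leq\epsilon\|v_{xx}\|+C_\epsilon\|v_x\|_{H^{-1}}$ and $\|y_{xx}^\II\|\leq\epsilon\mathfrak h+C_\epsilon\|y_x\|$. With~\eqref{e:Lweak} and the comparisons above, we obtain the bound on $D$, and also
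\begin{equation}\label{e:interp}
\mathfrak l\leq\epsilon\mathfrak h+C_\epsilon|w|_\cD\qquad\text{for every }\epsilon>0 .
\end{equation}

By~\eqref{e:Y}, we have $y_t=\tilde Ly+\mathcal Q+\dot\delta(\bar Y'+y_x)$, where $\mathcal Q$ is the quadratic remainder and
\[
\tilde Ly=M^{-1}LMy=\big(-\bar ay_x^\I-\bar a_{12}y_x^\II+c_1y,\ \ \bar b_0y_{xx}^\II+c_2y_x+c_3y\big).
\]
Bars denote evaluation at $\bar Y$. The coefficients $c_1$ and $c_3$, and the first two derivatives of all coefficients, are $\mathrm O(\jx^{-2})$.

We differentiate using $\Theta=\bar a^2\partial_x^2$. With this choice, $[\Theta,\bar a\partial_x]=\bar a^2\bar a''\partial_x$ is of first order. Hence the first block of $[\Theta,\tilde L]y$ is $\mathrm O(\mathfrak l)$ in $L^2$, and the second is $\mathrm O(\mathfrak l)$ in $H^{-1}$. In $\Theta(\mathcal Q+\dot\delta y_x)$ we set aside the term $m\,\partial_x\Theta y^\I$, where $m=\dot\delta-a(\bar Y+y)+\bar a$. The rest is $\mathrm O(\|v\|_{H^2}(\mathfrak h+\mathfrak l))$ in the same norms, by the product rule and $H^2\subset W^{1,\infty}$. Since $|\dot\delta|\lesssim\mathfrak l$, the function $p=M\Theta y$ solves
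\[
p_t=Lp+M\big(m\,\partial_x\Theta y^\I,0\big)+Mf,\qquad\|f^\I\|+\|f^\II\|_{H^{-1}}\lesssim\mathfrak l+\|v\|_{H^2}\mathfrak h,
\]
and $\|m\|_{W^{1,\infty}}\lesssim\|v\|_{H^2}$.

Let $\mathcal E=\|p\|_*^2$. The following computation is justified by mollification in $x$ and Friedrichs' commutator lemma, since the transport speed is Lipschitz and $y^\II\in L^2_{\rm loc}H^3$. Because $\tilde S$ is block diagonal, \eqref{e:K} gives
\[
|\langle Mf,p\rangle_*|\lesssim\big(\mathfrak l+\|v\|_{H^2}\mathfrak h\big)\mathfrak h .
\]
The term containing $m$ contributes $\int\omega m\,\tilde S_{11}\partial_x\Theta y^\I\cdot\Theta y^\I\,\de x$, together with a $\cK$-term. Both are $\mathrm O(\|v\|_{H^2}\mathfrak h^2)$, the first by integration by parts and the second by~\eqref{e:K}.

Finally, $(Sp)^\II=\mathsf b^{-1}b\,\Theta y^\II$ and $\|Sp\|_{H^{-1}}\lesssim\|y_x\|$. With~\eqref{e:split} this gives $\|(Sp)^\II\|\lesssim\mathfrak l$ and $\mathfrak h\lesssim|Sp|_\cD+\mathfrak l$. Applying~\eqref{e:energy} to $p$, we arrive at
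\[
\frac{\de}{\de t}\mathcal E+c\,\mathfrak h^2\lesssim\mathfrak l^2+\|v\|_{H^2}\mathfrak h^2 .
\]
The claim follows from~\eqref{e:interp} and $\mathcal E\lesssim\mathfrak h^2$.
\end{proof}

\section{Proof of nonlinear stability}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Global existence and decay.} Fix $\varepsilon_2>0$ so small that Section~\ref{s:scheme} applies when $\|v\|_{H^2}\leq\varepsilon_2$. Let $[0,T_*)$ be the maximal interval on which $U$ and $\delta$ exist with $\|v\|_{H^2}<\varepsilon_2$. For $T<T_*$, define
\[
\eta(T)=\sup_{t\leq T}(1+t)^{1/4}\|v(t)\|_{H^2}+\sup_{j\geq0}2^{j/4}\|D\|_{L^2(I_j\cap[0,T])} .
\]
This function is continuous, and $\eta(0)\lesssim E_0$. By Lemma~\ref{l:nl} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:Linf}
\int_{I_j\cap[0,T]}\|v\|_{W^{1,\infty}}^2\de t\lesssim2^{-j/4}\eta(T)\cdot2^{j/2}\cdot2^{-j/4}\eta(T)=\eta(T)^2 .
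\end{equation}
Using Lemma~\ref{l:nl} again, we obtain $\nm{g\,1_{[0,T]}}\lesssim\eta(T)^2$. Put $\mathfrak m=E_0+\eta(T)^2$. Theorem~\ref{t:linear} applied to~\eqref{e:duhamel} gives, for $t\leq T$,
\[
\|v(t)\|\lesssim\mathfrak m(1+t)^{-1/4},\qquad\int_{I_j\cap[0,T]}|w|_\cD^2\,\de t\lesssim\mathfrak m^22^{-j/2}.
\]
Proposition~\ref{p:damping} then yields
\[
\mathcal E(t)\lesssim\re^{-ct}E_0^2+\int_0^t\re^{-c(t-s)}|w(s)|_\cD^2\,\de s\lesssim\mathfrak m^2(1+t)^{-1/2}.
\]
Integrating the same differential inequality over $I_j\cap[0,T]$ bounds the integral of $\mathcal E$, and hence that of $D^2$, by $C\mathfrak m^22^{-j/2}$. Since $\|v\|_{H^2}^2\lesssim\mathcal E+\|v\|^2$, we have shown
\[
\eta(T)\leq C\big(E_0+\eta(T)^2\big),
\]
with $C$ independent of $T$. For small $E_0$, continuity gives $\eta(T)\leq2CE_0<\varepsilon_2/2$ for all $T<T_*$, after enlarging $C$ so that $\eta(0)\leq CE_0$. Hence $T_*=\infty$. Together with Lemma~\ref{l:nl} and~\eqref{e:Linf}, this proves~\eqref{e:main2} and the first estimate in~\eqref{e:main1}.

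\emph{Boundedness of the shift.} It suffices to consider $T\geq1$. By Hypothesis~\ref{h:LM}, there is a row vector $\mathbf l$ that annihilates $E_\pm$ and has $\mathbf l(U_+-U_-)=1$. Let $P_\mu^\pm$ be the spectral projections of $A_\pm$. Let $\zeta$ be smooth, equal to one on $(-\infty,1]$ and zero on $[2,\infty)$. For $0\leq t\leq T$, define
\[
\psi(x,t)=\sum_{\pm\mu\leq0}\mathbf lP_\mu^\pm\,\zeta\Big(\pm\frac{x+\mu(T-t)}{\sqrt T}\Big),\qquad\pm x\geq0 .
\]
Then $\psi=\mathbf l$ for $|x|\leq\sqrt T$, and $\psi_t+\psi_xA_\pm=0$ for $\pm x\geq0$. The derivative $\psi_x$ is supported in $|x|\geq\sqrt T$, on a set of measure $\mathrm O(\sqrt T)$. By Lemma~\ref{l:profile}, the function $\mathcal W=\psi_t+\psi_xA(x)+(\psi_xB(\bU))_x$ is $\mathrm O(1/T)$ on this set and vanishes elsewhere. Therefore
\[
\|\mathcal W\|\lesssim T^{-3/4},\qquad\|\psi_x\|\lesssim T^{-1/4},\qquad\|\psi(T)\|\lesssim T^{1/4},\qquad\int\psi\bU'\,\de x=1+\mathrm O(T^{-1/2}).
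\]
Equation~\eqref{e:pert} gives
\[
\frac{\de}{\de t}\int\psi v\,\de x=\int\mathcal Wv\,\de x-\int\psi_xg\,\de x+\dot\delta\int\psi\bU'\,\de x .
\]
Integrating over $[0,T]$, we find
\[
|\delta(T)-\delta(0)|\lesssim\|v(0)\|_{L^1}+T^{1/4}\|v(T)\|+\int_0^T\Big(T^{-3/4}\|v\|+T^{-1/4}\|g\|+T^{-1/2}|\dot\delta|\Big)\de t .
\]
Each term is $\mathrm O(E_0)$, by the decay of $v$, by~\eqref{e:gsum} and by~\eqref{e:main2}.
\end{proof}

\section{Discussion}

\paragraph{Finer asymptotics.} Theorem~\ref{t:main} bounds the shift but does not show that it converges. Conservation of mass suggests the limit $-\mathbf l\int(U_0-\bU)\,\de x$. A proof would require showing that the sonic mass in the region $|x|\lesssim\sqrt t$ is eventually absorbed by the shock. We also obtain the rate $t^{-1/2}$ in $L^\infty$ only on average, and we give no pointwise bounds of the kind that~\cite{H3} provides for two equations.

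\paragraph{Other characteristic shocks.} Hypothesis~\ref{h:sonic} describes the generic sonic end state. If the sonic field degenerates to higher order, the tail of the profile is no longer $\mathrm O(1/|x|)$, and the far-field residuals in Section~\ref{s:far} cannot be absorbed by the Hardy weight. If the field is linearly degenerate, as for switch-on and switch-off shocks in magnetohydrodynamics, the favorable term $\alpha'$ is absent and a resonance at $\lambda=0$ can occur. We do not treat these cases.

\appendix

\section{Estimates on the sonic model resolvent}\label{s:bessel}

\begin{proof}[Proof of Lemma~\ref{l:model}]
The equation is $-(X^2\phi_X)_X+(2+\sigma^2X^2)\phi=X^2f$. Its homogeneous solutions are $\mathsf i(\sigma X)$ and $\mathsf k(\sigma X)$, where
\[
\mathsf i(z)=\frac{z\cosh z-\sinh z}{z^2},\qquad\mathsf k(z)=\frac{(1+z)\re^{-z}}{z^2},\qquad\mathsf i'\mathsf k-\mathsf i\,\mathsf k'=z^{-2}.
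\]
We take $\phi(X)=\int_0^\infty\mathsf G(X,\xi)f(\xi)\,\de\xi$ with
\[
\mathsf G(X,\xi)=\sigma\xi^2\,\mathsf i(\sigma\min\{X,\xi\})\,\mathsf k(\sigma\max\{X,\xi\}).
\]
For $|\arg z|\leq\pi/4$ and $j=0,1$, with $m=\min\{|z|,1\}$, we have
\[
|\mathsf i^{(j)}(z)|\lesssim\frac{m^{1-j}}{1+|z|}\re^{\Re z},\qquad|\mathsf k^{(j)}(z)|\lesssim\frac{m^{-2-j}}{1+|z|}\re^{-\Re z}.
\]
Inserting these bounds separately for $\xi<X$ and $\xi>X$, we obtain
\[
|\sigma||\mathsf G|+|\mathsf G_X|+|\mathsf G_\xi|\lesssim\frac{1+|\sigma|\xi}{1+|\sigma|X}\,\re^{-\Re\sigma|X-\xi|}\lesssim\re^{-|\sigma||X-\xi|/2}.
\]
Young's inequality, after an integration by parts when $f=g_X$, gives
\begin{equation}\label{e:young}
\|\phi\|\lesssim|\sigma|^{-3/2}\kappa,\qquad|\sigma|^2\|\phi\|+|\sigma|\|\phi_X\|\lesssim\|f\| .
\end{equation}
The second bound controls $|\phi_X|/X+|\phi|/X^2$ in $L^2$ on the region $|\sigma|X\geq1$.

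For $|\sigma|X\leq1$, we write
\[
\phi(X)=\frac{\mathsf i(\sigma X)}{\sigma}\,\mathfrak c+\sigma\int_0^X\big(\mathsf k(\sigma X)\mathsf i(\sigma\xi)-\mathsf i(\sigma X)\mathsf k(\sigma\xi)\big)\xi^2f(\xi)\,\de\xi,
\]
where $\mathfrak c=\int_0^\infty(1+\sigma\xi)\re^{-\sigma\xi}f(\xi)\,\de\xi$. Clearly $|\mathfrak c|\lesssim\|f\|_{L^1}$. If $f=g_X$, then $\mathfrak c$ is the integral in~\eqref{e:inter}, and $|\mathfrak c|\lesssim|\sigma|^{1/2}\|g\|$. In both cases $|\mathfrak c|\lesssim\kappa$. The bounds on $\mathsf i$ and $\mathsf k$ yield
\[
\frac{|\phi_X|}{X}+\frac{|\phi|}{X^2}\lesssim\frac{\kappa}{X}+\frac1X\int_0^X|f|\,\de\xi,\qquad|\sigma|X\leq1 .
\]
By Hardy's inequality, the right side is $\mathrm O(\kappa+\|f\|)$ in $L^2(1,\infty)$. The bound on $\phi_{XX}$ now follows from the equation and~\eqref{e:young}.
\end{proof}

\section{Spectral stability in the viscoelastic example}

\begin{proof}[Proof of Theorem~\ref{t:example}]
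Put $c^2=1+3\tau^2$. In the frame moving with speed $s$, system~\eqref{e:ve} has flux $F=(-s\tau-u,\,-su-\tau-\tau^3)$. The profile equation is $\bar u'=-s\bar\tau'$ together with
\[
s\bar\tau'=h(\bar\tau),\qquad h(\tau)=(\theta-\tau)^2(\tau+2\theta),\qquad h_\tau=c^2-s^2 .
\]
It has an increasing solution from $-2\theta$ to $\theta$, which converges algebraically at $+\infty$.

Hypothesis~\ref{h:structure} holds with $Z=u$, $a=-s$ and $S=\operatorname{diag}(c^2,1)$. The eigenvalues of $\de F$ are $-s\pm c$, with eigenvectors $(1,\mp c)$. We have $c_->s=c_+$ and $c_\tau(\theta)\neq0$, which gives Hypothesis~\ref{h:sonic}. Moreover, $E_+=\{0\}$, the space $E_-$ is spanned by $(1,c_-)$, and $U_+-U_-=3\theta(1,-s)$. This gives Hypothesis~\ref{h:LM}.

If $Lv=0$ with $v\in D(L)$, then $\cJ v$ is constant and square integrable, hence zero. This reduces to a scalar first-order equation, so $v$ is a multiple of $\bU'$.

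Now let $Lv=\lambda v$ with $\Re\lambda\geq0$ and $\lambda\neq0$. The limiting eigenvalue equations have a solution proportional to $\re^{\ri\xi x}$, with $\xi\in\R$, only if
\[
(\lambda-\ri s\xi)^2+\xi^2(\lambda-\ri s\xi)+c_\pm^2\xi^2=0 .
\]
This forces $\Re\lambda<0$ or $\lambda=0$. The limiting systems are therefore hyperbolic, and $v$ decays exponentially with its derivatives. The antiderivative $(V,W)=\lambda^{-1}\cJ v$ of $v$ satisfies
\[
\lambda V=sV'+W',\qquad\lambda W=sW'+c^2V'+W'',
\]
with $c$ evaluated along the profile.

We use a weighted energy estimate of the type introduced in~\cite{KM}, with the polynomially growing weight $q=(\theta-\bar\tau)^{-2}$. Multiply the two equations by $c^2q\bar V$ and $q\bar W$, integrate, and take real parts. This gives
\[
\begin{split}
0={}&\Re\lambda\int q\big(c^2|V|^2+|W|^2\big)\de x+\int q|W'|^2\de x+\frac s2\int(c^2q)'\Big|V+\frac Ws\Big|^2\de x\\
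&+\frac12\int\Big(sq-\frac{c^2q}{s}-q'\Big)'|W|^2\de x .
\end{split}
\]
Since $hq=\bar\tau+2\theta$, we have $sq-c^2q/s-q'=-(hq)_\tau/s=-1/s$, so the last integral vanishes. Also
\[
(c^2q)'=\frac{2+6\theta\bar\tau}{(\theta-\bar\tau)^3}\,\bar\tau'\geq0,
\]
because $\bar\tau>-2\theta$ and $\theta^2\leq1/6$. Hence $W'=0$, so $W=0$. The second equation gives $V'=0$, and thus $v=0$. This proves Hypothesis~\ref{h:spec}, and Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
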